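# Subquadratic mixing for the vector-balancing Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Spielman and Zhang introduced an Ising model whose signed sum of input vectors is 1-subgaussian. When the squared norms are at most $1-\alpha$, they showed that its Glauber dynamics mixes in $\widetilde O(n^3/\alpha)$ steps. We improve this to $\widetilde O(n^{2-\alpha}/\alpha)$ by proving an entropy factorization that holds under every external field. For fixed $\alpha$ and fixed dimension we obtain $n\,\mathrm{polylog}\,n$, their conjectured mixing time up to logarithmic factors. We also prove mixing in $\widetilde O(n^3)$ steps for vectors of norm up to one, provided no pairwise inner product is close to $\pm1$.

## 1. Introduction

Let $v_1,\dots,v_n\in\mathbb R^d$ have norm at most one, with Gram matrix $G$. For a field $h\in\mathbb R^n$, define a distribution on $\{\pm1\}^n$ by
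$$
\mu(x)\propto e^{\langle h,x\rangle}\prod_{i<j}(1-x_ix_jG_{ij}).\tag{1}
$$
Guo, Spielman and Zhang [GSZ] proved that $\sum_i x_iv_i$ is 1-subgaussian under $\mu$. The Glauber dynamics $P$ resamples a uniformly random coordinate from its conditional law. We write $t_{\rm mix}$ for its worst-start mixing time to total variation distance $1/4$. Accuracy $\varepsilon$ costs a further factor $O(\log(1/\varepsilon))$.

### Previous results

Suppose $\|v_i\|^2\le1-\alpha$ for all $i$.

- Theorem 2 of [GSZ] gives spectral gap at least $\alpha/n$ and mixing time $\widetilde O(n^3/\alpha)$. The standard conversion from this gap to worst-start mixing cannot give less than order $n^2$.
- The same paper conjectures a modified log-Sobolev constant of order $\alpha/n$, which would give mixing time $\widetilde O(n/\alpha)$. It also notes that a cooling schedule samples from $\mu$ in $\widetilde O(n^{3/2}/\alpha)$ steps. That is a different algorithm and does not bound $t_{\rm mix}$.
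- Combining the gap with entropic independence [A1, A2] leads to the exponent $1/\alpha$ in place of $3$.
- For interactions of bounded operator norm, localization [CE] can upgrade a spectral gap to $O(n\log n)$ mixing. Wang [W] does this for the Sherrington–Kirkpatrick model. Mikulincer and Sohn [MS] treat models with one negative spectral outlier. In vector balancing, however, $\|G\|\ge \operatorname{tr}(G)/d$, and there can be many large eigenvalues.

For vectors of norm up to one, [GSZ] first merge vectors until $|G_{ij}|\le\sqrt3-1$ for $i\neq j$. They then rescale to $\alpha\asymp n^{-2}$ and use rejection sampling. This takes $\widetilde O(n^5)$ steps by their mixing bound, or $\widetilde O(n^{7/2})$ with cooling.

### New results

Let $D(\cdot\|\cdot)$ denote relative entropy, and put
$$
\mathcal E(\nu\|\mu)=\sum_i\mathbb E_{x\sim\nu}\,D\big(\nu(\cdot\mid x_{-i})\,\|\,\mu(\cdot\mid x_{-i})\big).
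$$
Throughout, $\alpha,\delta\in(0,1]$, and $C$ denotes an absolute constant that may change from line to line. The notation $\widetilde O$ hides one factor $\log(2+\|h\|_1)$ and a fixed power of $\log(2n/\alpha)$, or of $\log(2n/\delta)$ in Theorem 3.

**Theorem 1 (every dimension).** Suppose $\|v_i\|^2\le1-\alpha$ for all $i$. For every field $h$ and every distribution $\nu$,
$$
D(\nu\|\mu)\le \frac{C\log^6(2n/\alpha)}{\alpha}\;n^{1-\alpha}\;\mathcal E(\nu\|\mu).
$$
Consequently the modified log-Sobolev constant of $P$ is $\widetilde\Omega(\alpha n^{\alpha-2})$, and
$$
t_{\rm mix}=\widetilde O(n^{2-\alpha}/\alpha).
$$

For every $\alpha\in(0,1)$, the exponent $2-\alpha$ is strictly smaller than both $2$ and $1/\alpha$.

The theorem also strengthens the general Ising criterion in [GSZ, Theorem 3]. Consider the law proportional to $\exp(\frac12x^{\mathsf T}Ax+\langle h,x\rangle)$, with $A$ symmetric and zero on the diagonal. Suppose $\lambda=\lambda_{\max}(\tanh A)<1$, where $\tanh$ acts entrywise. Taking $G=\lambda I-\tanh A$ gives mixing time $\widetilde O(n^{1+\lambda}/(1-\lambda))$, with no assumption on the negative spectrum.

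**Theorem 2 (low dimension).** Suppose $\|v_i\|^2\le1-\alpha$ for all $i$, and $|G_{ij}|\le1-\delta$ for $i\ne j$, where $\delta\ge\alpha$. Put
$$
k=\lceil\delta^{-1}\log(en^2/\delta)\rceil,\qquad r=\binom{d+k}{d}.
$$
For every field, $t_{\rm mix}=\widetilde O(nr^2/\alpha)$.

One may always take $\delta=\alpha$. When $\delta$ is bounded below and $d$ is fixed, this is the conjectured mixing time $n/\alpha$ up to logarithmic factors. When $\delta$ is bounded below and $d=o(\log n)$, it is $\widetilde O(n^{1+o(1)}/\alpha)$.

**Theorem 3 (norm one).** Suppose $\|v_i\|\le1$ for all $i$, and $|G_{ij}|\le1-\delta$ for $i\ne j$. For every field,
$$
\operatorname{gap}(P)\ge\frac{\delta}{Cn^2\log^2(2n/\delta)},\qquad t_{\rm mix}=\widetilde O(n^3/\delta).
$$

Thus, after the merging step of [GSZ], plain Glauber dynamics mixes to the 1-subgaussian distribution in $\widetilde O(n^3)$ steps. No rescaling or rejection is needed.

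We do not prove the full conjecture of [GSZ]. In general, Theorem 1 falls short of it by a factor $n^{1-\alpha}$ and logarithms. We do not claim that the exponents in Theorems 1 and 3 are optimal.

### Method

Under random pinning, entropic independence says that entropy decays at most $1/\alpha$ times as fast as $\mathcal E$. So the $\alpha$-th power of the log-density should decay no faster than $\mathcal E$. We make this precise by an induction in the style of Lu and Yau [LY]. The result, Proposition 6, lies between a Poincaré and an entropy inequality, in the spirit of Latała and Oleszkiewicz [LO]. The main obstacle is that a single pin might remove much of the entropy. We control such jumps with the Alexandrov–Fenchel estimate of [GSZ].

## 2. Preliminaries

In Theorems 1 and 2, set $L=\lceil C_0+\log(n/\alpha)\rceil$. In Theorem 3, set $L=\lceil C_0+\log(n/\delta)\rceil$. Here $C_0\ge5$ is a sufficiently large absolute constant, and the constants $C$ in the estimates below do not depend on it. In Theorem 1 take $\delta=\alpha$. In all cases define $k$ as in Theorem 2, and put
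$$
\eta=1/L,\qquad N=20nL.
$$

A *model* is a measure of the form (1) on any subset of the sites, with any field. Models are closed under conditioning on spins and under reweighting by positive product functions. We keep $L$ and $k$ fixed when passing to fewer sites.

### Two inputs from [GSZ]

The first is their Lemma 10. The second is their Lemma 12 for a single vector. Here $\operatorname{Var}_i$ denotes variance conditional on $x_{-i}$.

**(G1)** If $\|v_i\|^2\le1-\alpha$ for all $i$, then every model satisfies
$$\alpha\operatorname{Var}_\mu g\le\sum_i\mathbb E_\mu\operatorname{Var}_i g\quad\text{for all }g.$$

**(G2)** If $\|u\|\le1$ and $\Phi_u(x)=\prod_j(1-x_j\langle u,v_j\rangle)$, then every model satisfies
$$(1-\|u\|^2)\,\mathbb E_\mu\Phi_u^2\le(\mathbb E_\mu\Phi_u)^2.$$

### Entropy notation

By continuity it suffices to prove our inequalities for strictly positive $\nu$. Write
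$$
f=\frac\nu\mu,\qquad X=\log f,\qquad D=\mathbb E_\nu X,\qquad H=\mathbb E_\mu(\sqrt f-1)^2,
$$
$$
\ell_i(x)=\log\frac{\nu(x_i\mid x_{-i})}{\mu(x_i\mid x_{-i})},\qquad \mathcal E_i=\mathbb E_\nu\ell_i,\qquad\mathcal E=\sum_i\mathcal E_i.
$$
Let $\phi(t)=t-1+e^{-t}$, so that $\phi(t)\ge(t-1)_+$. Since $\mathbb E_\nu e^{-\ell_i}=1$, we have $\mathcal E_i=\mathbb E_\nu\phi(\ell_i)$.

For $T\ge1$,
$$
\nu(X\ge1)\le7H,\qquad \big|\mathbb E_\nu[X;X\le T]\big|\le CTH.\tag{2}
$$
The first bound follows from $t\le7(\sqrt t-1)^2$ for $t\ge e$. For the second, write
$$
\mathbb E_\nu[X;X\le T]=\mathbb E_\mu[f\log f-f+1;X\le T]-\mathbb E_\mu[f-1;X>T],
$$
and use $0\le t\log t-t+1\le CT(\sqrt t-1)^2$ for $t\le e^T$.

We have $H\le2\operatorname{Var}_\mu\sqrt f$. The standard inequality $\operatorname{Var}\sqrt f\le\operatorname{Ent}f$, applied conditionally, gives $\mathbb E_\mu\operatorname{Var}_i\sqrt f\le\mathcal E_i$. Hence (G1) implies
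$$
H\le2\mathcal E/\alpha.\tag{3}
$$

### From entropy to mixing

Suppose $D\le K\mathcal E+\zeta$ for all $\nu$, where $K\ge1$ and $0\le\zeta\le1/16$. Convexity and the chain rule give $D(\nu P\|\mu)\le D-\mathcal E/n$. Therefore
$$
D(\nu P\|\mu)-\zeta\le\Big(1-\frac1{Kn}\Big)(D-\zeta).
$$
The initial entropy is at most $Cn^2L+2\|h\|_1$. Pinsker's inequality then yields
$$
t_{\rm mix}\le CKn\big(L+\log(1+\|h\|_1)\big).\tag{4}
$$
If $\zeta=0$, the modified log-Sobolev constant is at least $1/(Kn)$, because $\operatorname{Ent}f\le\operatorname{Cov}(f,\log f)$ on each coordinate.

### The interaction matrix

Let $J_{ij}=\operatorname{atanh}G_{ij}$ for $i\ne j$, and $J_{ii}=0$. Then $\mu\propto e^{-U}$, where $U(x)=\frac12x^{\mathsf T}Jx-\langle h,x\rangle$. Using entrywise powers, define
$$
Q=\sum_{j\le k,\ j\text{ odd}}G^{\circ j}/j.
$$
The Schur product theorem, the bound $k\le3L/\delta$, and a geometric tail estimate give
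$$
Q\succeq0,\qquad Q_{ii}\le1+\log k\le2L,\qquad |J_{ij}-Q_{ij}|\le n^{-2}\quad(i\ne j).\tag{5}
$$
Also $\operatorname{rank}Q\le\binom{d+k}{d}$, since $Q_{ij}$ is a polynomial of degree at most $k$ in $v_i$.

Write $x^A$ for $x$ with the spins in $A$ flipped, and $x^i$ for $x^{\{i\}}$. Expanding $U$ and applying (5),
$$
U(x^A)-U(x)-\sum_{i\in A}\big(U(x^i)-U(x)\big)=2\sum_{i,j\in A}J_{ij}x_ix_j\ge-5nL.\tag{6}
$$

## 3. Proof of Theorem 1

Write $\mu_i$ and $\nu_i$ for one-site marginals. The first lemma is entropic independence, deduced from the spectral gap as in [A1, A2].

**Lemma 4.** If $b_i>0$ and $\mathbb E_\mu b_i(x_i)=1$ for every $i$, then $\mathbb E_\mu\prod_i b_i(x_i)^\alpha\le1$.

*Proof.* Parametrize the exponential tilts $\rho$ of $\mu$ by their means $m$, which range over the open cube. As functions of $m$, the quantities $D(\rho\|\mu)$ and $\sum_iD(\rho_i\|\mu_i)$ have Hessians $\operatorname{Cov}(\rho)^{-1}$ and $\operatorname{diag}((1-m_i^2)^{-1})$.

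Applying (G1) to linear functions gives $\alpha\operatorname{Cov}(\rho)\preceq\operatorname{diag}(1-m_i^2)$. So $D(\rho\|\mu)-\alpha\sum_iD(\rho_i\|\mu_i)$ is convex in $m$. It vanishes together with its gradient at $\rho=\mu$, and is therefore nonnegative.

Now take $\rho\propto\mu\prod_i b_i^\alpha$. Since $\mathbb E_\rho\log b_i\le D(\rho_i\|\mu_i)$,
$$
\log\mathbb E_\mu\prod_i b_i^\alpha=\alpha\sum_i\mathbb E_\rho\log b_i-D(\rho\|\mu)\le0.\qquad\square
$$

The next lemma says that a conditional probability is rarely much larger than the corresponding marginal.

**Lemma 5.** If $\mu_i(a)\le1/2$, then for every integer $p\ge1$,
$$
\mathbb E_\mu\left[\left(\frac{\mu(a\mid x_{-i})}{\mu_i(a)}\right)^p\ \middle|\ x_i=a\right]\le2^p\alpha^{-2p(p+1)}.
$$

*Proof.* Let $\mu'$ be the model with site $i$ deleted. Put $\Phi=\prod_{j\ne i}(1-ax_jG_{ij})$ and $Z_t=\mathbb E_{\mu'}\Phi^t$ for $t\in\mathbb Z$.

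Apply (G2) with $u=av_i$ to the model proportional to $\Phi^{t-1}\mu'$. This gives $\alpha Z_{t+1}Z_{t-1}\le Z_t^2$. Hence $\log Z_t+\frac12t^2\log\alpha$ is concave on $\mathbb Z$. Comparing its increments on $[-1,1]$ and $[1,2p+1]$,
$$
\frac{Z_{2p+1}}{Z_1}\le\Big(\frac{Z_1}{Z_{-1}}\Big)^p\alpha^{-2p(p+1)}.
$$

The product $\prod_{j\ne i}(1+ax_jG_{ij})$ is a constant multiple of $1/\Phi$. So for some constant $c>0$, the conditional odds of $a$ are $c\Phi^2$ and its marginal odds are $cZ_1/Z_{-1}$. As $\mu_i(-a)\ge1/2$,
$$
\frac{\mu(a\mid x_{-i})}{\mu_i(a)}\le2\Phi^2\,\frac{Z_{-1}}{Z_1}.
$$
Finally, $\mathbb E_\mu[\Phi^{2p}\mid x_i=a]=Z_{2p+1}/Z_1$. $\square$

Set $s=1-\eta$, $\gamma=\alpha s^2$ and $T=600L^3$. Define the concave $C^1$ function
$$
\psi(u)=\begin{cases}u,&u\le T,\\ T+\dfrac T\gamma\big((u/T)^\gamma-1\big),&u>T.\end{cases}
$$
It satisfies
$$
\psi'(u)=\Big(\frac T{\max(u,T)}\Big)^{1-\gamma},\qquad u\psi'(u)=\gamma\psi(u)+(1-\gamma)\min(u,T).\tag{7}
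$$

**Proposition 6.** Every model satisfies $\mathbb E_\nu\psi(X)\le CL^4\alpha^{-2}\mathcal E$.

*Proof.* Write $\Psi=\mathbb E_\nu\psi(X)$ and $\Delta_i(x)=\log(\nu_i(x_i)/\mu_i(x_i))$. Conditioning both measures on $x_i$ changes the log-density from $X$ to $X-\Delta_i$. We first show that
$$
\sum_i\mathbb E_\nu\big[\psi(X)-\psi(X-\Delta_i)\big]\le s\Psi+A\mathcal E,\qquad A=CT/\alpha^2.\tag{8}
$$

*Step 1: a pointwise bound.* Let $q(t)=s^{-1}\log(\eta+se^t)$ and $B_i=\{X>T,\ \Delta_i>\eta X/2\}$. We claim
$$
\psi(X)-\psi(X-\Delta_i)\le\psi'(X)q(\Delta_i)+\Delta_i\mathbf 1_{B_i}.\tag{9}
$$
On $B_i$ this holds because $\psi'\le1$ and $q(\Delta_i)\ge0$. Off $B_i$ we compare derivatives, using $q(0)=0$ and $1/q'(t)=1-\eta(1-e^{-t})$.

- If $t\le0$, then $\psi'(u)/\psi'(u-t)\le1+|t|/T\le1/q'(t)$. So $\psi'(u-t)\ge\psi'(u)q'(t)$.
- If $t\ge0$ and $u\le T$, then $\psi'(u-t)=1\le\psi'(u)q'(t)$.
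- If $u>T$ and $0\le t\le\eta u/2$, then $t/u\le\frac\eta2\min(t,1)\le\eta(1-e^{-t})$. Hence $\psi'(u)/\psi'(u-t)\ge1-t/u\ge1/q'(t)$, so again $\psi'(u-t)\le\psi'(u)q'(t)$.

Integrating from $0$ to $\Delta_i$ with $u=X$ proves (9).

*Step 2: the main term.* Let $F=\prod_i(\eta+se^{\Delta_i})^\alpha$. Then $\sum_iq(\Delta_i)=(s\alpha)^{-1}\log F$, and Lemma 4 gives $\mathbb E_\mu F\le1$.

Apply the inequality $y\log F\le y\log y-y+F$ with $y=\psi'(X)f$, and integrate against $\mu$. Using (7) and (2),
$$
\begin{aligned}
\mathbb E_\nu[\psi'(X)\log F]
&\le\mathbb E_\nu[X\psi'(X)]+\mathbb E_\nu[\psi'(X)\log\psi'(X)-\psi'(X)+1]\\
&\le\gamma\Psi+(1-\gamma)\mathbb E_\nu\min(X,T)+\nu(X>T)\\
&\le\gamma\Psi+CTH.
\end{aligned}
$$
Since $\gamma/(s\alpha)=s$,
$$
\sum_i\mathbb E_\nu[\psi'(X)q(\Delta_i)]\le s\Psi+CTH/\alpha.\tag{10}
$$

*Step 3: large jumps.* Fix $i$ with $B_i\ne\emptyset$. At most one spin value $a$ has $\nu_i(a)>\mu_i(a)$, so $x_i=a$ on $B_i$. Put $\Delta=\log(\nu_i(a)/\mu_i(a))$. Then $\Delta>\eta T/2=300L^2$, so $\mu_i(a)\le1/2$. Moreover $X<2L\Delta$ on $B_i$.

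Consider the events
$$
A_1=\{x_i=a,\ \nu(a\mid x_{-i})<e^{-\Delta/4}\nu_i(a)\},
$$
$$
A_2=\{x_i=a,\ \mu(a\mid x_{-i})>e^{\Delta/4}\mu_i(a)\}.
$$
Conditioning on $x_{-i}$ gives $\nu(A_1)\le e^{-\Delta/4}\nu_i(a)$. Lemma 5 with $p=16L$, Markov's inequality, and $\log(1/\alpha)\le L$ give
$$
\nu(A_2\cap B_i)\le e^{2L\Delta}\mu(A_2)\le\mu_i(a)e^{-2L\Delta+600L^3}\le\mu_i(a)=e^{-\Delta}\nu_i(a).
$$
On $B_i\setminus(A_1\cup A_2)$ we have $\ell_i\ge\Delta/2$, and hence $\Delta\le4\phi(\ell_i)$. Therefore
$$
\mathbb E_\nu[\Delta_i;B_i]\le4\mathcal E_i+2\Delta e^{-\Delta/4}\nu_i(a).
$$
Here $2\Delta e^{-\Delta/4}\le1/n$. Also $\nu_i(a)\le7H$, by (2) applied to the marginals, because marginalization does not increase $H$. Summing over $i$,
$$
\sum_i\mathbb E_\nu[\Delta_i;B_i]\le4\mathcal E+7H.\tag{11}
$$
Now (9), (10), (11) and (3) prove (8).

*Step 4: induction.* We prove $\Psi\le(A/\eta)\mathcal E$ by induction on the number $m$ of sites. The case $m=0$ is trivial.

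Conditioning on $x_i$ leaves $\ell_j$ unchanged for $j\ne i$. So the inductive hypothesis, averaged over $x_i\sim\nu_i$, gives
$$
\mathbb E_\nu\psi(X-\Delta_i)\le(A/\eta)(\mathcal E-\mathcal E_i).
$$
Sum over $i$ and add (8):
$$
m\Psi\le(m-1)(A/\eta)\mathcal E+(1-\eta)\Psi+A\mathcal E.
$$
This rearranges to $(m-1+\eta)\Psi\le(m-1+\eta)(A/\eta)\mathcal E$. $\square$

It remains to handle values of $X$ above $N$. The next lemma uses only (2) and (6), so it also holds under the hypotheses of Theorem 3.

**Lemma 7.** $D\le2\,\mathbb E_\nu[X;1<X\le N]+8\mathcal E+CH$.

*Proof.* Summing $e^{U(x)-U(x^A)}$ over all $A$ and using (6) gives
$$
-\log\mu(x)\le5nL-\sum_i\log\mu(x_i\mid x_{-i}).\tag{12}
$$

Let $I=\mathbb E_\nu[X;X>1]$. Call a point $x$ with $X(x)>N$ *dominated* if some $i$ satisfies both $\nu(x^i)\ge4n\nu(x)$ and $X(x^i)\ge X(x)/2$. For such a point, $\nu(x)X(x)\le\nu(x^i)X(x^i)/(2n)$. Every point has $n$ neighbours, so dominated points contribute at most $I/2$ to $I$.

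Now suppose $X(x)>N$ and $x$ is not dominated. There are two cases.

- Some $i$ has $\nu(x^i)\ge4n\nu(x)$. Then $X(x^i)<X(x)/2$, and $\mathbb E_\mu[f\mid x_{-i}]\le2f(x^i)$. So $\ell_i(x)\ge X(x)/2-\log2$, which gives $\phi(\ell_i(x))\ge X(x)/4$.
- No such $i$ exists. Then $\nu(x_i\mid x_{-i})\ge1/(5n)$ for all $i$. By (12), $X(x)\le-\log\mu(x)\le6nL+\sum_i\phi(\ell_i(x))$.

In both cases $X(x)\le4\sum_i\phi(\ell_i(x))$. Thus
$$
I\le\mathbb E_\nu[X;1<X\le N]+I/2+4\mathcal E.
$$
Finally, $D\le I+CH$ by (2). $\square$

**Proof of Theorem 1.** Suppose first that $\alpha<1/L$. Then $n^\alpha\le e$. Lemma 7, (2) and (3) give $D\le CnL\mathcal E/\alpha$, which suffices.

Now suppose $\alpha\ge1/L$. For $0\le u\le N$, concavity gives $\psi(u)\ge u\psi'(N)\ge uN^{\gamma-1}$. Hence, by (2),
$$
\mathbb E_\nu[X;1<X\le N]\le N^{1-\gamma}\big(\mathbb E_\nu\psi(X)+CH\big).
$$
Since $\gamma\ge\alpha-2/L$, we have $N^{1-\gamma}\le CLn^{1-\alpha}$. Proposition 6, Lemma 7 and (3) now give
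$$
D\le CL^5\alpha^{-2}n^{1-\alpha}\mathcal E\le CL^6\alpha^{-1}n^{1-\alpha}\mathcal E.
$$
The mixing bound follows from (4). $\square$

## 4. Proof of Theorem 2

By (5), we can write $Q_{ij}=\langle\xi_i,\xi_j\rangle$ with $\xi_i\in\mathbb R^r$ and $\|\xi_i\|^2\le2L$. Put $M=6rL$.

We will show that revealing a random half of the spins removes little more than half of the entropy. The first ingredient is a small-ball estimate. Its proof combines logistic random weights, as used by Barvinok and Samorodnitsky [BS], with rounding of a basic solution of a linear program.

**Lemma 8.** Let $\pi$ be a positive product measure on any subset of the sites, with mean $m$. Let $S(x)=\sum_i(x_i-m_i)\xi_i$. Then $\mathbb E_\pi e^{-\|S\|^2/2}\ge e^{-M}$.

*Proof.* Work in the span of the $\xi_i$, and write $m_i=\tanh t_i$. Take independent random variables $\zeta_i$ with $\Pr(\zeta_i+u>0)=e^u/(2\cosh u)$ for all $u$. With probability at least $1/2$, all $|\zeta_i|\le L$.

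Minimize over $\lambda$ the nonnegative, convex, piecewise linear function
$$
\sum_i(|u_i|-m_iu_i),\qquad u_i=t_i+\zeta_i+\langle\lambda,\xi_i\rangle.
$$
The $\xi_i$ span the space, so a minimum is attained at a vertex of the arrangement of hyperplanes $u_i=0$. At this vertex, $u_i=0$ on a set $B$ indexing a basis, and almost surely $u_i\ne0$ outside $B$. Optimality gives a vector $y$ with entries in $[-1,1]$ such that
$$
y_i=\operatorname{sign}(u_i)\quad(i\notin B),\qquad\sum_i(y_i-m_i)\xi_i=0.\tag{13}
$$
Call a sign vector on $B^c$ *good* if it extends to a vector $y$ with entries in $[-1,1]$ satisfying the second equation in (13).

There are at most $n^r$ bases, and the pair $(B,\zeta_B)$ determines $\lambda$. So we can fix $B$ and $\zeta_B\in[-L,L]^B$ such that $z=(\operatorname{sign}u_i)_{i\notin B}$ is good with probability at least $\frac12n^{-r}$. Put $\theta_i=t_i+\langle\lambda,\xi_i\rangle$. Then $|\theta_i|\le L$ on $B$, and $z$ has law
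$$
p(z)=\prod_{i\notin B}\frac{e^{\theta_iz_i}}{2\cosh\theta_i}.
$$

For a good $z$, round the coordinates $y_B$ of its extension to independent signs with means $y_B$. The rounded vector has $\mathbb E\|S\|^2\le2rL$. So some sign vector $x$ extending $z$ satisfies
$$
\begin{aligned}
\log\pi(x)-\tfrac12\|S(x)\|^2
&\ge\sum_i\big(t_iy_i-\log(2\cosh t_i)\big)-rL\\
&\ge\sum_i\big(\theta_iy_i-\log(2\cosh\theta_i)\big)-rL\\
&\ge\log p(z)-4rL.
\end{aligned}
$$
The middle step uses $\sum_i(\theta_i-t_i)(y_i-m_i)=0$ and $\log\cosh\theta_i\ge\log\cosh t_i+m_i(\theta_i-t_i)$.

Exponentiating and summing over good $z$ gives the lower bound $\frac12n^{-r}e^{-4rL}\ge e^{-M}$. $\square$

**Lemma 9.** Let $R$ contain each site independently with probability $1/2$. For every model $\mu$ and every distribution $\nu$, the marginals on $R$ satisfy
$$
\mathbb E_R\,D(\nu_R\|\mu_R)\le(\tfrac12+\eta)D(\nu\|\mu)+Cr^2L^5.
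$$

*Proof.*

*Step 1: comparison with a product measure.* By Brouwer's theorem, there is $m$ with $m=\tanh(h-Qm)$. Let $\pi$ be the product measure with mean $m$. Put $S_A=\sum_{i\in A}(x_i-m_i)\xi_i$, let $S$ be the sum over all sites, and let $Z=\mathbb E_\pi e^{-\|S\|^2/2}$.

By (5), $\mu$ is pointwise within a factor $e$ of $\pi e^{-\|S\|^2/2}/Z$. Lemma 8 gives $e^{-M}\le Z\le1$. Hence
$$
D(\nu\|\mu)\ge D(\nu\|\pi)+\tfrac12\mathbb E_\nu\|S\|^2-M-1.\tag{14}
$$

Define $\Lambda_i(\lambda)=\log\mathbb E_\pi e^{\langle\lambda,\xi_i\rangle(x_i-m_i)}\ge0$, and
$$
F_R(\lambda,x)=-\tfrac12\|\lambda\|^2-\langle\lambda,S_R\rangle-\sum_{i\notin R}\Lambda_i(\lambda).
$$
Let $\pi^\lambda$ be the tilt of $\pi_{R^c}$ by $e^{\langle\lambda,S_{R^c}\rangle}$. For fixed $x_R$, completing the square gives
$$
\mathbb E_\pi[e^{-\|S\|^2/2}\mid x_R]=e^{-F_R(\lambda,x)}\,\mathbb E_{\pi^\lambda}e^{-\|S+\lambda\|^2/2}.
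$$
At the maximizer $\lambda$ of $F_R$, the vector $S+\lambda$ has mean zero under $\pi^\lambda$. So Lemma 8 bounds the last expectation below by $e^{-M}$. The same condition shows $\|\lambda\|\le3n\sqrt L$.

On that ball, $F_R$ is $6n\sqrt L$-Lipschitz in $\lambda$. Choose a net $\mathcal N$ of the ball with mesh $(6n\sqrt L)^{-1}$ and size at most $(37n^2L)^r\le e^M$. We obtain
$$
\log\frac{\pi_R(x_R)}{\mu_R(x_R)}\le\max_{\lambda\in\mathcal N}F_R(\lambda,x)+M+2.\tag{15}
$$

*Step 2: averaging over $R$.* Put
$$
w_i=\Lambda_i(\lambda)-\langle\lambda,\xi_i\rangle(x_i-m_i),\qquad\Theta=\sum_i\log\cosh(w_i/2).
$$
Then $\mathbb E_\pi e^{-w_i}=1$ and $|w_i|\le3\sqrt L\|\lambda\|$. Also
$$
F_R=\sum_{i\in R}w_i-\sum_i\Lambda_i-\tfrac12\|\lambda\|^2.
$$

Let $\Gamma(x)=\max_{\lambda\in\mathcal N}(\Theta-\frac12\sum_iw_i)$. Since $e^{-w/2}\cosh(w/2)=(1+e^{-w})/2$, we have $\mathbb E_\pi e^\Gamma\le|\mathcal N|$. The variational formula for entropy gives
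$$
\mathbb E_\nu\Gamma\le D(\nu\|\pi)+M.\tag{16}
$$

With the convention $0/0=0$, let
$$
Y=\max_{\lambda\in\mathcal N}\frac{|\sum_{i\in R}w_i-\frac12\sum_iw_i|}{\|w\|_2}.
$$
For each fixed $x$, Hoeffding's inequality and a union bound give $\mathbb E_RY^4\le CM^2$.

The elementary bound $w^2\le C(1+|w|)\log\cosh(w/2)$ and the AM–GM inequality give
$$
Y\|w\|_2\le\eta\Theta+b(1+\|\lambda\|),\qquad b=CL^{3/2}Y^2.
$$
Now use $\Theta\le\Gamma+\frac12\sum_iw_i$, the identity $\sum_iw_i=\sum_i\Lambda_i-\langle\lambda,S\rangle$, and $\Lambda_i\ge0$. For every $\lambda\in\mathcal N$,
$$
\begin{aligned}
F_R&\le\tfrac{1+\eta}2\|\lambda\|\|S\|-\tfrac12\|\lambda\|^2+b(1+\|\lambda\|)+\eta\Gamma\\
&\le\tfrac14\|S\|^2+2b^2+b+\eta\Gamma,
\end{aligned}\tag{17}
$$
where the last step uses $\eta\le1/5$.

*Step 3: conclusion.* Shearer's inequality for the product measure $\pi$ gives $\mathbb E_RD(\nu_R\|\pi_R)\le\frac12D(\nu\|\pi)$. Together with (15)–(17), this yields
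$$
\mathbb E_RD(\nu_R\|\mu_R)\le(\tfrac12+\eta)D(\nu\|\pi)+\tfrac14\mathbb E_\nu\|S\|^2+Cr^2L^5.
$$
Apply (14). $\square$

**Proof of Theorem 2.** We first make the error in Lemma 9 proportional to $\mathcal E$, up to a tiny remainder.

Let $p=\nu(X>1)\le7H$. Write $\nu=(1-p)\nu^0+p\nu^1$, where $\nu^0$ and $\nu^1$ are the laws conditioned on $X\le1$ and on $X>1$. A term of weight zero is omitted. By (2),
$$
(1-p)D(\nu^0\|\mu)\le CH,\qquad pD(\nu^1\|\mu)\le D+CH+p\log(1/p).
$$
Also $p\log(1/p)\le2Lp+e^{-2L}$. Use convexity of relative entropy, data processing for $\nu^0$, Lemma 9 for $\nu^1$, and then (3). This gives
$$
\mathbb E_RD(\nu_R\|\mu_R)\le(\tfrac12+\eta)D+A\mathcal E+e^{-2L},\qquad A=Cr^2L^5/\alpha.\tag{18}
$$

Now draw $x\sim\nu$ and reveal it in rounds. In each round, reveal each remaining spin independently with probability $1/2$. Let $D_j$ be the expected relative entropy between the two conditional laws after $j$ rounds. The expected value of $\mathcal E$ for these laws is $2^{-j}\mathcal E$. The chain rule and (18) give
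$$
D_{j+1}\ge(\tfrac12-\eta)D_j-A2^{-j}\mathcal E-e^{-2L}.
$$
Take $t=\lceil\log_2n\rceil\le2L$. Since $(1-2\eta)^{-t}\le C$, iteration yields
$$
D\le C\big(2^tD_t+LA\mathcal E+ne^{-2L}\big).
$$

Let $\mathcal U$ be the set of spins still unrevealed after $t$ rounds. For each $i$,
$$
\mathbb E\big[|\mathcal U|\mathbf 1_{i\in\mathcal U}\big]\le2^{-t}(1+n2^{-t})\le2^{1-t}.
$$
Theorem 1, applied to the conditional model on $\mathcal U$, therefore gives $2^tD_t\le CL^6\mathcal E/\alpha$. For $C_0$ sufficiently large we conclude that
$$
D\le Cr^2L^6\alpha^{-1}\mathcal E+\tfrac1{16}.
$$
Apply (4). $\square$

## 5. Proof of Theorem 3

We compare $\mu$ with a model whose vectors are slightly shorter. The comparison is of Holley–Stroock type [HS] on configurations of energy at most $N$. Above that energy we use the fact that every configuration has a much heavier neighbour.

**The comparison model.** Let $x^*$ minimize $U$ on the cube. Put $V(x)=U(x)-U(x^*)$, $w=e^{-V}$, and $z=x-x^*$.

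Choose each coordinate independently and uniformly from $x$ or $x^*$. Since $U$ is multilinear, the expected energy of the resulting point is
$$
\tfrac12\big(U(x)+U(x^*)\big)-\tfrac18z^{\mathsf T}Jz.
$$
This is at least $U(x^*)$, so $z^{\mathsf T}Jz\le4V(x)$. By (5),
$$
z^{\mathsf T}Qz\le4V(x)+8nL+4.\tag{19}
$$

Set $a=1/(2kN)$, so that $1/a\le CnL^2/\delta$. Define $J'$ and $Q'$ in the same way as $J$ and $Q$, using the Gram matrix $(1-a)G$. Comparing the series term by term gives $0\preceq Q-Q'\preceq akQ$. Off the diagonal, $J-J'$ and $Q-Q'$ differ by at most $n^{-2}$ in each entry. With (19), it follows that $W(x)=\frac12z^{\mathsf T}(J-J')z$ satisfies
$$
-3\le W(x)\le3+V(x)/N.\tag{20}
$$
The weight $w'=we^W$ has interaction matrix $J'$. So it is proportional to a measure of the form (1) with Gram matrix $(1-a)G$ and some field.

For a weight $\omega$, write
$$
\|g\|_\omega^2=\sum_x\omega(x)g(x)^2,\qquad
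\mathcal Q_\omega(g)=\sum_{\{x,y\}}\min(\omega(x),\omega(y))\,(g(x)-g(y))^2,
$$
where the second sum is over edges of the cube. After normalization, $\mathcal Q_\omega(g)$ is within a factor two of $\sum_i\mathbb E\operatorname{Var}_i g$. Hence (G1) and (20) give, for every $g$,
$$
\min_c\|g-c\|_w^2\le e^3\min_c\|g-c\|_{w'}^2\le\frac Ca\mathcal Q_{w'}(g).\tag{21}
$$

**High energies.** Let $\mathcal B=\{V>N\}$. For $x\in\mathcal B$, apply (6) with $x^A=x^*$. It shows that $x$ has a neighbour $y$ with $V(x)-V(y)\ge10L$. Using $g(x)^2\le2(g(x)-g(y))^2+2g(y)^2$ along these edges,
$$
\|g\mathbf 1_{\mathcal B}\|_w^2\le2\mathcal Q_w(g)+2ne^{-10L}\|g\|_w^2.\tag{22}
$$

**A cutoff.** Let $\chi=\exp(-(V-N)_+/N)$. By (20), $\chi^2w'\le e^4w$.

Consider an edge $\{x,y\}$ with $t=V(x)-V(y)\ge0$, and write
$$
(g\chi)(x)-(g\chi)(y)=\chi(x)\big(g(x)-g(y)\big)+g(y)\big(\chi(x)-\chi(y)\big).
$$
The contribution of this edge to $\mathcal Q_{w'}(g\chi)$ is at most
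$$
Cw(x)\big(g(x)-g(y)\big)^2+C\,\mathbf 1_{\mathcal B}(x)\,w(x)g(y)^2(e^{t/N}-1)^2.
$$
We bound the second term in two cases.

- If $t\ge10L$, then $w(x)(e^{t/N}-1)^2\le e^{-5L}w(y)$. These edges contribute at most $Cne^{-5L}\|g\|_w^2$.
- If $t<10L$, then $(e^{t/N}-1)^2\le n^{-2}$. Using $g(y)^2\le2g(x)^2+2(g(x)-g(y))^2$, these edges contribute at most $C\|g\mathbf 1_{\mathcal B}\|_w^2+C\mathcal Q_w(g)$.

Together with (22), this proves
$$
\mathcal Q_{w'}(g\chi)\le C\mathcal Q_w(g)+Cne^{-5L}\|g\|_w^2.\tag{23}
$$

**Conclusion.** Let $\mathbb E_\mu g=0$. Since $|g-g\chi|\le|g|\mathbf 1_{\mathcal B}$, inequalities (21)–(23) give
$$
\|g\|_w^2\le2\min_c\|g\chi-c\|_w^2+2\|g\mathbf 1_{\mathcal B}\|_w^2
\le\frac Ca\mathcal Q_w(g)+\frac{Cne^{-5L}}a\|g\|_w^2.
$$
The last coefficient is at most $CL^2e^{-3L}$, which is below $1/2$ for $C_0$ sufficiently large. Therefore
$$
\operatorname{Var}_\mu g\le\frac{CnL^2}\delta\sum_i\mathbb E_\mu\operatorname{Var}_i g.
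$$
This is the claimed spectral gap.

As in (3), it implies $H\le CnL^2\mathcal E/\delta$. Lemma 7 and (2) then give
$$
D\le C(NH+\mathcal E)\le Cn^2L^3\mathcal E/\delta.
$$
The mixing bound follows from (4). $\square$
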